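\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\title[Matching conditions for vortex sheets]{A short proof of the matching conditions for self-similar vortex sheets}
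\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cie\'slak, Kokocki and O\.za\'nski characterized the self-similar vortex sheets that solve the 2D Euler equations by a \emph{velocity matching} and a \emph{pressure matching} condition. For logarithmic spirals they reduced these conditions to an algebraic system. We give a short proof of both results. The first follows by writing the integrand of the weak formulation as a single space-time divergence, and it needs no estimate of the pressure. For the second we note that, on any sheet, the two conditions are the imaginary and real parts of one complex expression, which for the spirals can be evaluated in a line. We also show that pressure matching is in general necessary only up to a Bernoulli constant in each region of the flow, and that for the spirals these constants can be omitted.
\end{abstract}

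\maketitle

\section{Introduction}

This note deals with the incompressible Euler equations in the plane,
\begin{equation}\label{euler}
\p_t v+v\cdot\nabla v+\nabla p=0,\qquad \dv v=0 .
\end{equation}
A field $v\in L^2_{\mathrm{loc}}(\R^2\times(0,\infty))$ is a \emph{weak solution} if $\dv v=0$ in the sense of distributions and
\begin{equation}\label{weak}
I(\varphi)\coloneqq\int_0^\infty\!\!\int_{\R^2}\Big(v\cdot\p_t\varphi+\sum_{i,j}v_iv_j\p_i\varphi_j\Big)=0
\end{equation}
whenever $\varphi\in C_0^\infty(\R^2\times(0,\infty);\R^2)$ and $\dv\varphi=0$. Our aim is a simple proof of the characterization, due to Cie\'slak, Kokocki and O\.za\'nski \cite{CKO}, of the self-similar vortex sheets with this property.

We identify $\R^2$ with $\C$, write $z=x+iy=r\ee^{i\theta}$, and denote the conjugate by $z^*$, so that $z_1\cdot z_2=\re(z_1^*z_2)$. Let $U\coloneqq\C\setminus\{0\}$. A \emph{curve} is a smooth, relatively closed, one-dimensional submanifold $\Sigma$ of $U$. We call the components of $\Sigma$ \emph{branches}, and those of $U\setminus\Sigma$ \emph{regions}. We fix a unit tangent $\tau$ on each branch, so that the normal $n\coloneqq-i\tau$ points to the right. If $f$ has limits $f^R$, $f^L$ from the right and from the left of $\Sigma$, we set
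\[
[f]\coloneqq f^R-f^L,\qquad \av f\coloneqq (f^R+f^L)/2 .
\]

\begin{definition}[{Vortex sheet velocity fields, \cite[Definition~1.1]{CKO}}]\label{def}
Let $\mu\in\R$ and $w\in L^2_{\mathrm{loc}}(\R^2;\R^2)$. We call $v(z,t)\coloneqq t^{\mu-1}w(z/t^\mu)$ a \emph{vortex sheet velocity field} when
\begin{enumerate}
\item the support of $\curl w$ in $U$ is a curve $\Sigma$,
\item $[w]\cdot n=0$ on $\Sigma$,
\item $w^*=\Phi'$ for a holomorphic function $\Phi$ on $U\setminus\Sigma$, and $w$ extends continuously to $\Sigma$ from each side,
\item $\int_{\p B(0,\eta)}(|w|^2+|q|)\dd s\to0$ as $\eta\to0$, where
\begin{equation}\label{q}
q\coloneqq(1-2\mu)\re\Phi+\mu\,z\cdot w-\tfrac12|w|^2 .
\end{equation}
\end{enumerate}
\end{definition}

At time $t$ the sheet is $\Sigma(t)\coloneqq t^\mu\Sigma$. Bernoulli's law determines the pressure up to a constant in each region. Accordingly, a choice of \emph{Bernoulli constants} is a locally constant function $c\colon U\setminus\Sigma\to\R$, and the corresponding pressure is
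\[
p_c(z,t)\coloneqq t^{2\mu-2}(q+c)(z/t^\mu).
\]

\begin{theorem}[Main result]\label{main}
A vortex sheet velocity field $v$ satisfies \eqref{euler} weakly if and only if, for some Bernoulli constants $c$, the \emph{velocity matching} condition
\begin{equation}\label{vm}
n\cdot\big(t\,v(z,t)-\mu z\big)=0
\end{equation}
and the \emph{pressure matching} condition
\begin{equation}\label{pm}
p_c(\cdot,t)\ \text{is continuous at } z
\end{equation}
hold for all $z\in\Sigma(t)$, $t>0$. If $U\setminus\Sigma$ is connected, or if $\inf|[q]|=0$ on each branch, then the equivalence holds with $c=0$.
\end{theorem}

By scaling, \eqref{vm} and \eqref{pm} say that $n\cdot(w-\mu z)=0$ and $[q+c]=0$ on $\Sigma$. The proof uses only the part of (4) that concerns $w$. That all of $\Sigma$ carries vorticity matters only for the necessity of \eqref{vm}, for which \cite{CKO} likewise uses $[w]\neq0$.

In \cite[Theorem~1.2]{CKO} the result is stated with $c=0$. Theorem~\ref{main} contains that statement in every case in which it is true, since $[q]=0$ trivially implies $\inf|[q]|=0$. In general, however, the constants are needed. For $\mu\neq1/2$ this is a matter of normalizing the potential: replacing $\Phi$ by $\Phi+c/(1-2\mu)$ leaves $v$ unchanged and turns $q$ into $q+c$. For $\mu=1/2$ no normalization affects $q$, and the following field is a counterexample to necessity with $c=0$. Let $\Sigma=\R\setminus\{0\}$ and $\Phi=z^2/4+z\,1_{y>0}$. Then Definition~\ref{def} is satisfied and
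\begin{equation}\label{example}
w-\tfrac12z=(1_{y>0},\,-y),\qquad q=\tfrac18(x^2-3y^2)-\tfrac12\,1_{y>0}.
\end{equation}
Thus $q$ jumps across $\Sigma$, although $v$ is a weak solution, as Theorem~\ref{main} shows with $c=\frac12 1_{y>0}$.

The principal application is to logarithmic spirals. Fix $a>0$, $\mu\in\R$, angles $0\le\theta_0<\dots<\theta_{M-1}<2\pi$ and strengths $g_0,\dots,g_{M-1}\in\R\setminus\{0\}$. Let $\Sigma$ be the union of the branches
\[
\Sigma_m\coloneqq\{\ee^{a(\theta-\theta_m)}\ee^{i\theta}\colon\theta\in\R\},
\]
oriented by increasing $\theta$. Put $A\coloneqq-2ai/(a+i)$, and note that $\re A<0$. Let $G$ be the $2\pi$-periodic function with
\[
G(\sigma)\coloneqq-\frac{\ee^{A(\pi-\sigma)}}{2\sinh(\pi A)}\qquad\text{for }0<\sigma<2\pi ,
\]
and define
\begin{equation}\label{spiral}
H(\sigma)\coloneqq\sum_{k=0}^{M-1}g_k\,G(\sigma-\theta_k),\qquad
\Phi\coloneqq r^2H\Big(\theta-\frac{\ln r}{a}\Big),\qquad
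w^*\coloneqq\frac{iA\,\Phi}{z}.
\end{equation}
We check in Section~\ref{sec_field} that $w$ is the profile introduced in \cite[(1.12)]{CKO}.

\begin{theorem}[{Logarithmic spirals, \cite[Theorem~1.3]{CKO}}]\label{thm_spiral}
The profile \eqref{spiral} defines a vortex sheet velocity field $v$. On $\Sigma_m$, condition \eqref{vm} is equivalent to the imaginary part, and condition \eqref{pm} with $c=0$ to the real part, of
\begin{equation}\label{constraint}
K_m\coloneqq\frac1{\sinh(\pi A)}\sum_{k=0}^{M-1}\mathcal A_{mk}\,g_k=-\frac{a^2+1-2\mu+2a\mu i}{2a^2},
\end{equation}
where
\[
\mathcal A_{mk}\coloneqq\ee^{A(\theta_k-\theta_m)}
\begin{cases}\ee^{\pi A}&k<m,\\ \cosh(\pi A)&k=m,\\ \ee^{-\pi A}&k>m.\end{cases}
\]
Moreover, $v$ is a weak solution if and only if \eqref{constraint} holds for every $m$.
\end{theorem}

\begin{corollary}[{Prandtl and Alexander spirals, \cite[Corollary~1.4]{CKO}}]\label{cor}
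If $g_m=g$ and $\theta_m=2\pi m/M$ for all $m$, then $v$ is a weak solution exactly when
\[
a^2+1-2\mu+2a\mu i=-2a^2g\coth(\pi A/M).
\]
\end{corollary}

\subsection{Historical background}
The spiral with $M=1$ goes back to Prandtl \cite{Pr}, and the symmetric spirals to Alexander \cite{Al}. Elling and Gnann \cite{EG} derived \eqref{constraint} from the Birkhoff--Rott equation, under conditions that make its integral converge and that exclude the symmetric spirals with $M\le2$. These conditions were removed in \cite{CKO}.

That a sheet moves with the fluid and supports no pressure jump is the classical Rankine--Hugoniot condition for \eqref{euler}. Rigorous versions for regular sheets were given by Shvydkoy \cite[Lemma~4.3]{Sh} and by Castro, C\'ordoba and Gancedo \cite[Section~2]{CCG}; see also \cite{LNS} for the vorticity formulation. Bieganowski, Cie\'slak and Siemianowski \cite{BCS} treated a steady analogue of Theorem~\ref{main} and showed that the decay of $w$ in (4) cannot be dropped.

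\subsection{The work of Jeong and Said}
Jeong and Said \cite{JS} gave a second approach to the spirals. They take a stream function equal to $r^2$ times a function of $t$ and $\theta-a^{-1}\ln r$, reduce \eqref{euler} to a transport equation on the circle, construct its atomic solutions, and lift them back to the plane. This describes much more of the dynamics than we do, but it applies only to flows with spiral symmetry and so does not give Theorem~\ref{main}. Formula \eqref{spiral} is their ansatz, applied to the complex potential. A related change of variables, a conformal map onto a strip, is used in \cite{CKK}.

\subsection{Comparison with the earlier proofs}
The proof of Theorem~\ref{main} in \cite{CKO} passes to self-similar variables and removes a disc around the origin. It integrates each term by parts, in space or in time, and recombines the results by the self-similar Euler equations and the decay of the pressure. Our proof also rests on the Rankine--Hugoniot principle, but it replaces this calculation by the pointwise identity \eqref{divform}. We remove the origin by cutting off the stream function of the test field, so the pressure plays no part there. This is a standard device, and the origin is also treated as a removable point for the algebraic spirals of \cite{SWZ}. The final step, that a boundary term which annihilates divergence-free fields must vanish, is asserted in \cite{CKO}. It is true only modulo Bernoulli constants, and we prove it in Lemma~\ref{lem}.

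The gain is larger in Theorem~\ref{thm_spiral}. In \cite{CKO} it requires a study of winding numbers and a separate computation for each matching condition, one of them with a double sum over the branches. Here both conditions are read off from the identity \eqref{complex}, which is a local form of the self-similar Birkhoff--Rott equation. We need no winding numbers, no singular integrals, and no evolution equation on the circle. No result of the papers above is used in the proofs.

Section~\ref{sec_prelim} collects the elementary tools and Section~\ref{sec_field} describes the field \eqref{spiral}. Theorem~\ref{main} is proved in Section~\ref{sec_main}, which does not depend on Section~\ref{sec_field}. Theorem~\ref{thm_spiral} and Corollary~\ref{cor} are proved in Section~\ref{sec_spiral}.

\section{Preliminaries}\label{sec_prelim}

Let $v$ be a vortex sheet velocity field, $p\coloneqq p_0$ and $\Psi(z,t)\coloneqq t^{2\mu-1}\Phi(z/t^\mu)$. Away from the sheet and the origin, $\re\Psi$ is harmonic in $z$, and
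\[
v=\nabla\re\Psi,\qquad p=-\p_t\re\Psi-\tfrac12|v|^2 .
\]
Taking the gradient of the second formula shows that $(v,p)$ solves \eqref{euler} classically there. Near a point of $\Sigma$ the derivative $\Phi'$ is bounded, so $\Phi$ is Lipschitz on each side. Hence $\Phi$ and $q$ extend continuously to $\Sigma$ from each side.

We use the divergence theorem in the following form. Let $S$ be a smooth, relatively closed hypersurface in an open set $O\subset\R^d$, with unit normal $\nu$. Let $X$ be a vector field with compact support in $O$ which is $C^1$ off $S$, has bounded divergence there, and extends continuously to $S$ from each side. Then
\begin{equation}\label{gauss}
\int_{O\setminus S}\dv X=-\int_S[X]\cdot\nu ,
\end{equation}
where the jump is taken in the direction of $\nu$. (By a partition of unity $S$ is a graph. Apply the usual theorem above the graph shifted by $\ve$ and below the graph shifted by $-\ve$, and let $\ve\to0$.) In particular, if $\delta_\Sigma$ denotes arclength on $\Sigma$ and $c$ is locally constant on $U\setminus\Sigma$, then in the sense of distributions on $U$
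\begin{equation}\label{jumps}
\dv w=([w]\cdot n)\,\delta_\Sigma,\qquad \curl w=([w]\cdot\tau)\,\delta_\Sigma,\qquad \nabla c=[c]\,n\,\delta_\Sigma .
\end{equation}
The first two formulas use only Definition~\ref{def}(3).

The next lemma is a special case of de Rham's theorem. We include the usual proof by mollification (cf.\ \cite{Si}).

\begin{lemma}\label{lem}
Let $F\colon\Sigma\to\R^2$ be continuous. Then $\int_\Sigma F\cdot\phi\dd s=0$ for all divergence-free $\phi\in C_0^\infty(U;\R^2)$ if and only if $F=[c]\,n$ for some locally constant $c\colon U\setminus\Sigma\to\R$.
\end{lemma}

\begin{proof}
If $F=[c]\,n$, then $F\delta_\Sigma=\nabla c$ annihilates divergence-free fields.

Conversely, let $\rho_\ve$ be a standard mollifier and $F_\ve\coloneqq\rho_\ve*(F\delta_\Sigma)$ on $\{|z|>\ve\}$. For a closed path $\ell$ in this set, $\phi(\zeta)\coloneqq\oint_\ell\rho_\ve(z-\zeta)\dd z$ is a divergence-free test field in $U$, so
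\[
\oint_\ell F_\ve\cdot\mathrm dz=\int_\Sigma F\cdot\phi\dd s=0 .
\]
Thus $F_\ve=\nabla c_\ve$, and we may take $c_\ve$ with mean zero on $\{1<|z|<2\}$. The fields $F_\ve$ stay bounded in $L^1$ on each annulus $\{1/k<|z|<k\}$ as $\ve\to0$. By the Poincar\'e inequality and Rellich's theorem, a subsequence of $c_\ve$ converges in $L^1_{\mathrm{loc}}(U)$ to some $c$ with $\nabla c=F\delta_\Sigma$. This $c$ is locally constant off $\Sigma$, and \eqref{jumps} gives $F=[c]\,n$.
\end{proof}

\section{The velocity field of the spirals}\label{sec_field}

In this section we show that \eqref{spiral} satisfies Definition~\ref{def} and find its values on $\Sigma$. Put
\[
\sigma\coloneqq\theta-\frac{\ln r}{a},\qquad \lambda\coloneqq iA=\frac{2a(a-i)}{a^2+1}.
\]
Then $\Sigma_m=\{\sigma\equiv\theta_m \bmod 2\pi\}$, and the right side of $\Sigma_m$ is the one where $\sigma$ is smaller. Since $\lambda-A/a=2$, we have locally
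\begin{equation}\label{power}
z^\lambda=r^\lambda\ee^{-A\theta}=r^2\ee^{-A\sigma}.
\end{equation}
Between its jumps $H$ is a multiple of $\ee^{-A\sigma}$. So off $\Sigma$ the function $\Phi$ is locally a multiple of $z^\lambda$, and $\Phi'=\lambda\Phi/z=w^*$. Equivalently,
\begin{equation}\label{w}
w=\lambda^*H(\sigma)^*\,z ,
\end{equation}
and (3) follows. As $H$ is bounded, $|w|\le Cr$ and $|q|\le Cr^2$, which gives $w\in L^2_{\mathrm{loc}}$ and (4).

Next, $G(0^-)-G(0^+)=1$ and $G(0^-)+G(0^+)=-\coth(\pi A)$. For $k\ne m$ we have $G(\theta_m-\theta_k)=-\mathcal A_{mk}/(2\sinh(\pi A))$. Hence $[H]=g_m$ and $\av H=-K_m/2$ on $\Sigma_m$, and there
\begin{equation}\label{traces}
[\Phi]=g_mr^2,\qquad [w]=g_m\lambda^*z,\qquad \av w^*=-\tfrac12\lambda K_m\,z^* .
\end{equation}
The tangent to $\Sigma_m$ at $z$ has the direction of $(a+i)z$, and so has $\lambda^*z$. Thus $[w]$ is tangential and nonzero, which gives (2) and, by \eqref{jumps}, also (1).

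It remains to compare \eqref{spiral} with \cite{CKO}, where the profile is defined by $w^*=\lambda\Phi/z$ with
\[
\Phi=r^\lambda\sum_{k=0}^{M-1}g_k\frac{\ee^{A(2\pi J_k+\theta_k-\theta)}}{1-\ee^{2\pi A}},\qquad
J_k\coloneqq\min\{j\in\Z\colon 2\pi j+\theta_k-\sigma>0\}.
\]
If $\sigma_k\in(0,2\pi)$ is congruent to $\sigma-\theta_k$, then $2\pi J_k+\theta_k-\sigma=2\pi-\sigma_k$. By \eqref{power} the $k$-th term equals $g_kr^2\ee^{A(2\pi-\sigma_k)}/(1-\ee^{2\pi A})=g_kr^2G(\sigma_k)$, so the two definitions agree.

\section{Vortex sheets as weak solutions}\label{sec_main}

We now prove Theorem~\ref{main}. All vector test fields below are divergence-free.

\noindent\texttt{Step 1.} We show that $\dv v=0$, and that it suffices to check \eqref{weak} for $\varphi$ supported in $U\times(0,\infty)$.

Integrating (4) in the radius gives $\int_{B(0,\eta)}|w|^2=o(\eta)$. By scaling,
\begin{equation}\label{small}
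\frac1\eta\int_{B(0,\eta)}\big(1+|v(z,t)|^2\big)\dd x\dd y\to0\qquad\text{as }\eta\to0,
\end{equation}
locally uniformly in $t>0$. Fix $\chi\in C_0^\infty(B(0,1))$ equal to $1$ near $0$, and let $\chi_\eta(z)\coloneqq\chi(z/\eta)$. By (2) and \eqref{jumps}, $\dv w=0$ in $U$. So for $f\in C_0^\infty(\R^2)$ we have $\int w\cdot\nabla f=\int w\cdot\nabla(\chi_\eta f)$, which tends to $0$ by \eqref{small}. Thus $\dv v=0$.

Given a test field $\varphi$, write $\varphi=\nabla^\perp\psi$ with $\psi$ smooth and $\psi(0,t)=0$, and set $\varphi_\eta\coloneqq\nabla^\perp(\chi_\eta\psi)$. Since $|\psi|\le C|z|$, we have $|\p_t\varphi_\eta|+|\nabla\varphi_\eta|\le C/\eta$ for $\eta<1$, and so $I(\varphi_\eta)\to0$ by \eqref{small}. Therefore $I(\varphi)=\lim_{\eta\to0}I(\varphi-\varphi_\eta)$, and each $\varphi-\varphi_\eta$ is a test field supported in $U\times(0,\infty)$.

\noindent\texttt{Step 2.} We compute $I(\varphi)$ for $\varphi$ supported in $U\times(0,\infty)$.

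Off the sheet $(v,p)$ solves \eqref{euler} classically, so
\begin{equation}\label{divform}
v\cdot\p_t\varphi+\sum_{i,j}v_iv_j\p_i\varphi_j=\p_t(v\cdot\varphi)+\dv\big((v\cdot\varphi)\,v+p\,\varphi\big).
\end{equation}
The curve $\Sigma(t)$ moves with normal speed $V=\mu\,n\cdot z/t$, so the surface that it sweeps out in space-time has vector area element $(n,-V)\dd s\dd t$. By \eqref{gauss} and (2),
\begin{equation}\label{flux}
\begin{split}
I(\varphi)&=-\int_0^\infty\!\!\int_{\Sigma(t)}\big((v\cdot n-V)[v]+[p]\,n\big)\cdot\varphi\dd s\dd t\\
&=-\int_0^\infty t^{3\mu-2}\int_\Sigma F(z)\cdot\varphi(t^\mu z,t)\dd s\dd t,
\end{split}
\end{equation}
where
\[
F\coloneqq\big(n\cdot(w-\mu z)\big)[w]+[q]\,n .
\]

\noindent\texttt{Step 3.} We deduce the matching conditions.

By Steps 1 and 2, $v$ is a weak solution if and only if $\int_\Sigma F\cdot\phi\dd s=0$ for every test field $\phi$ in $U$. (For necessity take $\varphi=b(t)\phi(z/t^\mu)$ with $b\ge0$.) By Lemma~\ref{lem} this means that $F=-[c]\,n$ for some Bernoulli constants $c$. As $[w]$ is tangential, the two components of this equation are
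\[
\big(n\cdot(w-\mu z)\big)[w]=0,\qquad [q+c]=0 .
\]
The second is \eqref{pm}. By (1) and \eqref{jumps}, $[w]\ne0$ on a dense subset of $\Sigma$, so by continuity the first is equivalent to \eqref{vm}.

Finally, for a weak solution $[q]=-[c]$ is constant on each branch. It therefore vanishes if $\inf|[q]|=0$ on each branch. It also vanishes if $U\setminus\Sigma$ is connected, because $c$ is then constant. In both cases \eqref{pm} holds with $c=0$. \qed

\section{Logarithmic spirals as weak solutions}\label{sec_spiral}

\subsection{The two matching conditions}
We first combine the two conditions on an arbitrary sheet. Since $[\,|w|^2]=2\av w\cdot[w]$, formula \eqref{q} gives
\[
[q]=(1-2\mu)[\re\Phi]-(\av w-\mu z)\cdot[w].
\]
By (2), $[w]=\gamma\tau=i\gamma n$ with $\gamma$ real. Hence the product $(\av w-\mu z)^*[w]$ has real part $(\av w-\mu z)\cdot[w]$ and imaginary part $\gamma\,n\cdot(w-\mu z)$. Therefore
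\begin{equation}\label{complex}
[q]-i\gamma\,n\cdot(w-\mu z)=(1-2\mu)[\re\Phi]-(\av w-\mu z)^*[w].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_spiral}]
The first claim was proved in Section~\ref{sec_field}. By \eqref{traces}, on $\Sigma_m$ the right-hand side of \eqref{complex} equals
\[
g_mr^2\Big(1-2\mu+\mu\lambda^*+\tfrac12|\lambda|^2K_m\Big)
=\frac{g_mr^2}{a^2+1}\Big(a^2+1-2\mu+2a\mu i+2a^2K_m\Big).
\]
As $g_m$ and $\gamma$ are real and nonzero, $[q]=0$ is the real part of \eqref{constraint} and $n\cdot(w-\mu z)=0$ is its imaginary part. Moreover $[q]$ is a constant multiple of $r^2$ on $\Sigma_m$, so $\inf|[q]|=0$ there, and Theorem~\ref{main} applies with $c=0$.
\end{proof}

\subsection{The symmetric spirals}
\begin{proof}[Proof of Corollary~\ref{cor}]
Here $H$ has period $2\pi/M$ and is a multiple of $\ee^{-A\sigma}$ between consecutive jumps, so $H^R=\ee^{-2\pi A/M}H^L$ on each branch. Since $H^R-H^L=g$,
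\[
K_m=-2\av H=-g\,\frac{H^R+H^L}{H^R-H^L}=g\coth(\pi A/M),
\]
and the claim follows from Theorem~\ref{thm_spiral}.
\end{proof}

\end{document}
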